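\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Fqn}{\F_q^n}
\newcommand{\bxi}[1]{\mathbf{x}^{(#1)}}
\newcommand{\sol}{\mathrm{sol}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\numberwithin{thm}{section}

\title{Short proofs of two theorems on Sidorenko systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A system of linear equations over $\F_q$ is \emph{Sidorenko} if, for large $n$, no subset of $\Fqn$ contains substantially fewer solutions than a random subset of the same density. Kam\v{c}ev, Liebenau and Morrison proved that a system is not Sidorenko if the shortest equation it implies has odd length, and that every system with a tree template is Sidorenko.

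We give short elementary proofs of both theorems. The first follows from one truncated inclusion--exclusion. It needs no analysis of ranks, no Fourier analysis and no passage from functions to sets, and it gives an explicit bound. The second follows from one application of H\"older's inequality.
\end{abstract}

\section{Introduction}

A graph $H$ is \emph{Sidorenko} if, among large graphs of a given edge density, random graphs asymptotically minimise the number of copies of $H$. Sidorenko~\cite{sid93} conjectured that all bipartite graphs have this property. The conjecture holds for trees, even cycles and many other families, although a counterexample to the general statement was recently announced~\cite{openai26}.

Saad and Wolf~\cite{sw17} introduced the arithmetic version of this property, in which one counts the solutions to a system $L$ of linear equations inside a subset of $\Fqn$ (see Definition~\ref{def:sid}). By their work and that of Fox, Pham and Zhao~\cite{fpz21}, a single equation is Sidorenko exactly when its non-zero coefficients split into cancelling pairs. No such description is known for systems. Kam\v{c}ev, Liebenau and Morrison~\cite{klm23} found a general necessary condition and a general sufficient condition, and our purpose is to simplify the proofs of both.

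An equation is \emph{induced} by $L$ if it is non-trivial and holds for every solution to $L=0$. Its \emph{length} is its number of non-zero coefficients, and $s(L)$ is the least length of an induced equation. We write $\Lambda_L(A)$ for the proportion of the solutions in $\Fqn$ that have all their entries in $A$. The main theorem of~\cite{klm23} (Theorem~1.1 there) says that $s(L)$ cannot be odd for a Sidorenko system. We prove it in Section~\ref{sec:odd} in the following quantitative form.

\begin{thm}\label{thm:odd}
Let $L$ be a $k$-variable system over $\F_q$ for which $s=s(L)$ is odd. Then $L$ is not Sidorenko. More precisely, for every $n\ge1$, the set $A=\Fqn\setminus\{0\}$ satisfies
\[
\Lambda_L(A)\le(1-\eps)^k-\eps^{s-1}+\binom ks\eps^s,\qquad\text{where }\eps=q^{-n},
\]
and so $\Lambda_L(A)<(|A|/q^n)^k$ whenever $q^n>\binom ks$.
\end{thm}

We know of two earlier proofs that such systems are not Sidorenko. The original one evaluates the full inclusion--exclusion formula for the same set $A$. Index sets of many sizes contribute at the critical order $\eps^{s-1}$, with both signs, and their cancellation is controlled through a structural analysis of rank-reducing sets of columns. Cho, Conlon, Lee, Skokan and Versteegen~\cite[Proposition~3.4]{cclsv24} later found a shorter proof. They construct a function with small negative Fourier coefficients and expand its weighted solution count using the Fourier inversion formula for systems. This yields a weight function, from which a set is obtained by random sampling in a higher dimension, as in~\cite{fpz21}.

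We keep the set $A$ of~\cite{klm23}, but stop the inclusion--exclusion just before the index sets of size $s$. Every term that remains has the same value as for independent variables. The terms that are dropped never have to be examined, since the error made by truncating has a known sign and a single shortest equation makes it large enough. The truncation is that of Bonferroni~\cite{bonf36}, and it is a standard tool for events with limited independence. See~\cite{pyy11}, which also describes how such events arise from linear codes.

We turn to the sufficient condition. Following~\cite{klm23}, we say that $L$ has a \emph{tree template} if its variables can be split into tuples $\bxi1,\dots,\bxi r$, indexed by the vertices of a tree, so that each form of $L$ equals $F(\bxi u)-F(\bxi v)$ for some edge $uv$ and some linear form $F$. An edge may carry several forms. The next statement is Theorem~1.3 of~\cite{klm23}.

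\begin{thm}\label{thm:tree}
Every system with a tree template is Sidorenko.
\end{thm}

The proof in~\cite{klm23} uses conditional entropy, an auxiliary notion of blocks, and a gluing theorem for blocks. In Section~\ref{sec:tree} we use the same random solution as they do, and replace the rest by H\"older's inequality. The resulting counting lemma is a tree version of a lemma of Katz and Tao~\cite[Lemma~2.1]{kt99}, who proved it for paths using popularity and tensor powers. Counting the outcomes of a random process by multiplying the numbers of choices is an old idea~\cite{knuth75}, and combining it with convexity is familiar from the counting of walks and trees in graphs~\cite{ahl02,ls11}.

\subsection{Notation and definitions}

Throughout, $q$ is a prime power and $L$ is a collection of linear forms over $\F_q$ in the variables $x_1,\dots,x_k$. For $A\subseteq\Fqn$, let $\sol(L;A)$ be the set of solutions to $L=0$ in $A^k$, so that
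\[
\Lambda_L(A)=\frac{|\sol(L;A)|}{|\sol(L;\Fqn)|}.
\]
Reading a solution in $\Fqn$ one coordinate at a time identifies $\sol(L;\Fqn)$ with $\sol(L;\F_q)^n$.

Two variables are \emph{twins} if they agree in every solution. Let $k^*\le k$ be the number of classes of this equivalence relation. The system is \emph{irredundant} if $k^*=k$.

\begin{defn}\label{def:sid}
The system $L$ is \emph{Sidorenko} if $\Lambda_L(A)\ge(|A|/q^n)^{k^*}$ for all $n\ge1$ and all $A\subseteq\Fqn$.
\end{defn}

This is the working definition of~\cite{klm23}, applied after one variable has been kept from each class of twins. It agrees with the asymptotic formulation. Indeed, a random set of density $\alpha$ has expected solution density $\alpha^{k^*}+o(1)$ as $n\to\infty$. A violation in one dimension persists in all higher dimensions, because $A\times\F_q^t$ has the same density and the same value of $\Lambda_L$ as $A$.

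\section{Proof of Theorem~\ref{thm:odd}}\label{sec:odd}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Choose $(X_1,\dots,X_k)\in\sol(L;\Fqn)$ uniformly at random, and let $Z$ be the number of indices $i$ with $X_i=0$. Thus $\Lambda_L(A)=\Pr(Z=0)$.

The projection of $\sol(L;\F_q)$ onto any $j<s$ of the variables is surjective, as otherwise its image would lie in a hyperplane and $L$ would induce an equation of length less than $s$. Hence any $j<s$ of the $X_i$ vanish simultaneously with probability $(q^{-j})^n=\eps^j$. Also, if $s-1$ of the variables of a shortest induced equation vanish, then so does the last one. These two facts give
\begin{equation}\label{eq:facts}
\E\binom Zj=\binom kj\eps^j\quad\text{for }0\le j<s,\qquad\text{and}\qquad\Pr(Z\ge s)\ge\eps^{s-1}.
\end{equation}

Let $P(z)=\sum_{j=0}^{s-1}(-1)^j\binom zj$. Then $P(0)=1$, and for integers $z\ge1$ the sum telescopes by Pascal's rule to $(-1)^{s-1}\binom{z-1}{s-1}$. Since $s$ is odd, we have $P(Z)\ge0$ always, and $P(Z)\ge1$ if $Z=0$ or $Z\ge s$. So, by~\eqref{eq:facts},
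\begin{equation}\label{eq:main}
\Lambda_L(A)+\eps^{s-1}\;\le\;\E P(Z)\;=\;\sum_{j=0}^{s-1}\binom kj(-\eps)^j\;\le\;(1-\eps)^k+\binom ks\eps^s,
\end{equation}
where the last step is Taylor's theorem for $(1-\eps)^k$. This is the stated bound. For $q^n>\binom ks$ it gives $\Lambda_L(A)<(1-\eps)^k\le(|A|/q^n)^{k^*}$, so $L$ is not Sidorenko.
\end{proof}

\section{Proof of Theorem~\ref{thm:tree}}\label{sec:tree}

Number the vertices of the tree $1,\dots,r$ so that each $v\ge2$ has exactly one smaller neighbour, its \emph{parent} $p(v)$. We begin with a counting lemma that involves no linear algebra.

\begin{lem}\label{lem:count}
Let $\Omega$ be a set of size $N\ge1$, and for $2\le v\le r$ let $f_v$ be a function on $\Omega$ taking exactly $c_v$ values. Let $M$ be the number of tuples $(y_1,\dots,y_r)\in\Omega^r$ with $f_v(y_v)=f_v(y_{p(v)})$ for all $v\ge2$. Then $M\ge N^r/(c_2\cdots c_r)$.
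\end{lem}

\begin{proof}
Let $d_v(y)$ be the size of the fibre of $f_v$ containing $y$. Choose $Y_1$ uniformly from $\Omega$. For $v=2,\dots,r$ in turn, choose $Y_v$ uniformly from the fibre of $f_v$ containing $Y_{p(v)}$, and let $D_v=d_v(Y_v)$ be the number of choices available. Each of the $M$ tuples is produced with probability $1/\big(N\prod_{v}d_v(y_v)\big)$, so
\[
\E[D_2\cdots D_r]=M/N.
\]
Resampling a uniform element within its fibre leaves it uniform, so every $Y_v$ is uniform on $\Omega$. Each fibre contributes $1$ to $\sum_{y\in\Omega}1/d_v(y)$, and therefore
\[
\E[1/D_v]=c_v/N.
\]
The $r$ positive random variables $D_2\cdots D_r,\ 1/D_2,\dots,1/D_r$ have product $1$. H\"older's inequality, applied to their $r$th roots, gives $1\le(M/N)\prod_{v=2}^r(c_v/N)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Adjacent tuples are substituted into the same form, so all tuples have the same length $b$, and $k=rb$. The equations on the edge from $v$ to its parent read $F_v(\bxi v)=F_v(\bxi{p(v)})$, where $F_v$ is a $b$-variable system, of rank $m_v$ say. Let $m=m_2+\dots+m_r$. Choosing the tuples in order shows that $|\sol(L;\Fqn)|=q^{n(k-m)}$.

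Let $A\subseteq\Fqn$ have density $\alpha>0$, and apply Lemma~\ref{lem:count} with $\Omega=A^b$ and $f_v=F_v$. Since $c_v\le q^{nm_v}$, we obtain $|\sol(L;A)|\ge|A|^k/q^{nm}$, that is, $\Lambda_L(A)\ge\alpha^k$. This proves the theorem for irredundant systems.

If $L$ has twins, we must replace the exponent $k$ by $k^*$. Let $J_v$ be the set of $i\in[b]$ for which the $i$th coordinate form lies in the span of $F_v$, and put $J_1=\emptyset$. Extending these coordinate forms to a basis of the span shows that
\[
c_v\le|A|^{|J_v|}q^{n(m_v-|J_v|)}=\alpha^{|J_v|}q^{nm_v},
\]
so the lemma gives $\Lambda_L(A)\ge\alpha^{\ell}$ with $\ell=k-\sum_v|J_v|$. To see that $\ell\le k^*$, we check that no two of the $\ell$ variables $x^{(v)}_i$ with $i\notin J_v$ are twins. Variables in different positions $i$ are distinguished by a solution in which all tuples are equal. Now consider $x^{(u)}_i$ and $x^{(v)}_i$ with $u<v$. As $i\notin J_v$, there is $z\in\F_q^b$ with $F_v(z)=0$ and $z_i\ne0$. Placing $z$ at $v$ and all its descendants, and $0$ at every other vertex, gives a solution with $x^{(u)}_i=0\ne x^{(v)}_i$.
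\end{proof}

\section{Discussion and further directions}

The proof of Theorem~\ref{thm:odd} also shows why this particular set says nothing when $s=s(L)$ is even. In that case $P(Z)\le0$ for $Z\ge1$ and $P(Z)\le-1$ for $Z\ge s$, so the same computation gives
\[
\Lambda_L(\Fqn\setminus\{0\})\ge(1-\eps)^k+\eps^{s-1}-\binom ks\eps^s.
\]
Hence, for $q^n>\binom ks$, the parity of $s(L)$ alone decides whether $\Lambda_L(\Fqn\setminus\{0\})$ lies above or below $(1-\eps)^k$. For graphs, the girth affects the chromatic polynomial in the same way, as one sees from Whitney's expansion~\cite{whitney32}. Systems with $s(L)$ even need other constructions, such as those of Altman~\cite{altman25} for two equations.

For a single equation of odd length $k=s$, both inequalities in~\eqref{eq:main} are equalities, so the bound in Theorem~\ref{thm:odd} is attained. We have not tried to optimise the threshold $\binom ks$ when $k$ is much larger than $s$.

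Finally, the proof of Lemma~\ref{lem:count} uses the tree structure only to ensure that each new vertex is constrained by just one earlier vertex, which is what keeps every $Y_v$ uniform. This fails once the template contains a cycle, so the questions about such templates raised in~\cite{klm23} lie beyond the present argument.

\begin{thebibliography}{99}

\bibitem{ahl02} N.~Alon, S.~Hoory and N.~Linial. The Moore bound for irregular graphs. \emph{Graphs Combin.}, 18:53--57, 2002.

\bibitem{altman25} D.~Altman. Local aspects of the Sidorenko property for linear equations. \emph{Forum Math. Sigma}, 13:e177, 2025.

\bibitem{bonf36} C.~E. Bonferroni. Teoria statistica delle classi e calcolo delle probabilit\`a. \emph{Pubbl. R. Ist. Super. Sci. Econ. Commer. Firenze}, 8:3--62, 1936.

\bibitem{cclsv24} S.~Cho, D.~Conlon, J.~Lee, J.~Skokan and L.~Versteegen. On norming systems of linear equations. arXiv:2411.18389, 2024.

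\bibitem{fpz21} J.~Fox, H.~T. Pham and Y.~Zhao. Common and Sidorenko linear equations. \emph{Q. J. Math.}, 72:1223--1234, 2021.

\bibitem{klm23} N.~Kam\v{c}ev, A.~Liebenau and N.~Morrison. Towards a characterization of Sidorenko systems. \emph{Q. J. Math.}, 74:957--974, 2023. arXiv:2107.14413.

\bibitem{kt99} N.~H. Katz and T.~Tao. Bounds on arithmetic projections, and applications to the Kakeya conjecture. \emph{Math. Res. Lett.}, 6:625--630, 1999.

\bibitem{knuth75} D.~E. Knuth. Estimating the efficiency of backtrack programs. \emph{Math. Comp.}, 29:121--136, 1975.

\bibitem{ls11} J.~L.~X. Li and B.~Szegedy. On the logarithmic calculus and Sidorenko's conjecture. arXiv:1107.1153, 2011.

\bibitem{openai26} OpenAI. A counterexample to Sidorenko's conjecture. Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{pyy11} R.~Peled, A.~Yadin and A.~Yehudayoff. The maximal probability that $k$-wise independent bits are all~1. \emph{Random Structures Algorithms}, 38:502--525, 2011.

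\bibitem{sw17} A.~Saad and J.~Wolf. Ramsey multiplicity of linear patterns in certain finite abelian groups. \emph{Q. J. Math.}, 68:125--140, 2017.

\bibitem{sid93} A.~Sidorenko. A correlation inequality for bipartite graphs. \emph{Graphs Combin.}, 9:201--204, 1993.

\bibitem{whitney32} H.~Whitney. A logical expansion in mathematics. \emph{Bull. Amer. Math. Soc.}, 38:572--579, 1932.

\end{thebibliography}

\end{document}
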